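# The Optimal Space–Query Trade-off for Multiple-Source Shortest Paths in Planar Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex planar embedded digraph with non-negative edge weights, and let $f$ be a face with $k$ vertices. Das, Kipouridis, Probst Gutenberg and Wulff-Nilsen showed that $O(n\log k)$ space and preprocessing time suffice to report any distance from or to a vertex of $f$ in $O(\log k)$ time. We obtain space $O(sn)$, query time $O(q)$ and preprocessing time $O(n(s+\log k))$ whenever $\binom{s+q}{s}\ge k$. In particular, linear space suffices for query time $O(k^\epsilon)$, and space $O(n\log k/\log\log k)$ suffices for query time $O(\log^{1+\epsilon}k)$.

We also prove that this trade-off is optimal over its whole range, up to constant factors in $s$ and $q$, among all data structures whose answers are signed sums of at most $q$ stored numbers. In this model, logarithmic query time requires $\Omega(n\log k)$ space, and linear space requires query time $k^{\Omega(1)}$.

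## 1 Introduction

The input to the planar Multiple-Source Shortest Paths (MSSP) problem is an embedded digraph $G$ on $n$ vertices and a face $f$ on $k$ vertices. We want a data structure that reports $d_G(u,v)$ whenever one of $u,v$ lies on $f$. This paper asks how much *space* and *preprocessing time* are needed for a given *query time*.

**Applications.** MSSP is the usual tool for computing dense distance graphs. It is also stored as a component of exact planar distance oracles [LP21, MP26], where its space and query bounds enter those of the oracle. Klein [Kle26] lists many further uses.

**Previous Work.** Klein [Kle05] achieved $O(n\log n)$ space and preprocessing time with $O(\log n)$ query time; see also [CCE13]. Eisenstat and Klein [EK13] proved that computing the shortest path trees takes $\Omega(n\log n)$ time. Using more space, Long and Pettie [LP21, Lemma 2.1] obtained query time $O(t\log\log n)$ in space $O(tn^{1+1/t})$.

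Below $n\log k$ space, the query times we know of are polynomial. Linear space gives $O(n^{1/2+\epsilon})$, even for all pairs [MS12, Nus11]. For $k=O(\sqrt n)$, space $O(n\log\log k)$ gives $O(k\log^2k\log\log k)$ [MS12].

**The Result by Das et al.** The best known bounds for logarithmic query time are those of [DKPW22]: $O(n\log k)$ space and preprocessing time, and $O(\log k)$ query time. Their algorithm repeatedly halves the interval of sources and contracts edges shared by all shortest path trees of an interval. Each of the $\log k$ levels takes $O(n)$ space and adds one term to the answer.

**Our Contribution.** We extend this theorem to a full trade-off and prove a matching lower bound.

- *A data structure for every space bound (Theorem 5.1).* For every integer $1\le t\le\lceil\log k\rceil$, we achieve space $O(nt)$ and query time $O(tk^{1/t})$, still with $O(n\log k)$ preprocessing time. A simpler variant has space $O(ntk^{1/t})$ and query time $O(t)$. Taking $t=\lceil\log k\rceil$ recovers [DKPW22].
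- *A matching lower bound (Theorem 6.1).* There are inputs on which, if every distance is a signed sum of at most $q$ out of $sn$ stored numbers, then $\binom{s+q}{s}\ge k^{\Omega(1)}$. The stored numbers may be arbitrary. If they are computed by additions and subtractions, then $\Omega(n\log k)$ preprocessing time is necessary even for $q=k^{1/8}$.

For $\log k\le q\le k$, the optimal space in this model is therefore
$$\Theta\!\left(\frac{n\log k}{\log(2q/\log k)}\right).$$

| Query time | Optimal space |
|---|---|
| $O(\log k)$ | $\Theta(n\log k)$ |
| $O(\log^{C}k)$, constant $C>1$ | $\Theta(n\log k/\log\log k)$ |
| $O(2^{\sqrt{\log k}})$ | $\Theta(n\sqrt{\log k})$ |
| $O(k^{\epsilon})$, constant $\epsilon>0$ | $\Theta(n)$ |

The lower bound covers every data structure in the comparison-addition model, and it also permits subtraction. It is not a cell-probe bound: a stored number used with coefficient $c$ counts as $|c|$ terms, and operations on the bits of weights are not covered. Excluding linear space with logarithmic query time without any such restriction would require a superlogarithmic static cell-probe lower bound, which is a long-standing barrier (see [DGW19]).

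## 2 Preliminaries

Our algorithms run on a RAM in which a cell holds an $O(\log n)$-bit integer or a sum of edge weights. Weights are only added and compared. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

**Simplifying assumptions.** Distances to $f$ are handled by reversing $G$, so we consider distances from $f$. We apply the linear-time transformation of [DKPW22, Appendix A]. Afterwards, the sources are new vertices $r_0,\dots,r_{k-1}$ in order around a face, and shortest paths are unique. Each source reaches every non-source vertex, and no shortest path enters a source.

Let $T_j$ be the shortest path tree from $r_j$. Identifying all sources into one vertex $\bot$ gives a planar multigraph $G'$. Each $T_j$ becomes a spanning tree of $G'$ rooted at $\bot$, and $d_G(r_j,v)$ is the weighted depth of $v$ in $T_j$.

**Changes.** A *change* is a pair $(v,j)$ such that $v$ has different parent edges in $T_j$ and $T_{j+1}$.

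**Lemma 2.1.** *There are $O(n)$ changes. The tree $T_0$ and all changes, with their new parent edges, can be computed in $O(n\log k)$ time and $O(n)$ space.*

*Proof.* For each interval in its recursion, the algorithm of [DKPW22] builds a graph by contracting edges common to all trees $T_j$ of the interval. The shortest path trees of this graph are the contracted trees $T_j$. The graphs of one recursion level have total size $O(n)$ and are processed in $O(n)$ time [DKPW22, Lemma 5.4, Corollaries 5.5 and 5.9].

Every pair $\{j,j+1\}$ is a leaf on one of the last two levels. If edges keep their original identities, the two trees computed at this leaf have the same symmetric difference as $T_j$ and $T_{j+1}$. Running the recursion level by level and discarding finished levels gives the space bound. ∎

We also need $r$-divisions, in the following form.

**Lemma 2.2** ([Fre87, KMS13]). *Given a planar graph $H$ and an integer $b\ge1$, one can find in linear time a set of $O(|V(H)|/b)$ vertices whose removal leaves components with $O(b^2)$ vertices each.*

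**The lower bound model.** Let $s,q$ be positive integers. An *$(s,q)$-representation* of $(G,f)$ is a set $\mathcal S$ of at most $sn$ reals such that every finite distance from a vertex of $f$ has the form
$$\pm x_1\pm\dots\pm x_{q'},\qquad q'\le q,\quad x_i\in\mathcal S.$$
Repetitions are allowed, and finding the terms is free. Both the data structure of [DKPW22] and ours answer queries in this way.

So does every comparison-addition data structure, provided the weights are linearly independent over $\mathbb Q$, as they will be in our instance. Indeed, stored numbers are then non-negative integer combinations of the weights, while a distance has coefficients $0$ and $1$. Hence no nonzero stored number contributes twice to an answer, and the number of terms is at most the number of cells read.

## 3 High-Level Overview

**The data structure.** We keep only $O(t)$ levels of the contraction hierarchy, so an interval has $b=k^{\Theta(1/t)}$ children. Moving a query to a child in constant time requires a table of size $b$ at each vertex. To save space, we keep tables only at an $O(1/b)$ fraction of the vertices, chosen by Lemma 2.2 in the contracted graph. A query walks up its tree until it meets a table or a vertex of the child. The contractions follow [DKPW22]; contracting edges that stay fixed over a time interval also appears in Eppstein's offline algorithms [Epp94].

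**The lower bound.** Add up at most $n$ distances. Given an $(s,q)$-representation, the result can take only $\binom{s+q}{s}^{O(n)}$ values. We construct a planar graph in which it takes $k^{\Omega(n)}$ values. Its shortest paths are the digital lines defined by the van der Corput order [CKNT09, CPS12].

The proof has two steps. First, a *constant fraction* of the singular values of the path–edge incidence matrix are polynomially large. Second, this forces a sum of random prefixes of the paths to have entropy $\Omega(n\log k)$.

Determinant and eigenvalue lower bounds go back to Morgenstern [Mor73] and Chazelle [Cha98]. Trace estimates were applied to planar shortest paths in [BDG+24], with polylogarithmic losses that we cannot afford. We instead construct an indefinite quadratic form that grows at every scale. This is the cone method from dynamics [Woj85], and the choice of form was suggested by Mukhometov's estimate for ray transforms [Muk77]. The idea of collecting entropy scale by scale comes from [BV20].

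## 4 The MSSP Data Structure

We compute the changes by Lemma 2.1 and repeat the last tree until $k$ is a power of two. All intervals below are dyadic subintervals of $[0,k)$.

For the full interval $I$, let $V_I=V(G')$. For any other $I$, let $V_I$ consist of $\bot$ and the vertices $v$ that have a change $(v,j)$ with $j,j+1\in I$. Thus $V_J\subseteq V_I$ for $J\subseteq I$, and $V_I=\{\bot\}$ for singletons.

A vertex outside $V_I$ has the same parent edge in every $T_j$ with $j\in I$. So the path in $T_j$ from any $v$ up to the first vertex of $V_I$, possibly $v$ itself, does not depend on $j\in I$. Denote that vertex by $\mathrm{top}_I(v)$ and the length of the path by $\delta_I(v)$. For $J\subseteq I$,
$$\mathrm{top}_J(v)=\mathrm{top}_J(\mathrm{top}_I(v)),\qquad \delta_J(v)=\delta_I(v)+\delta_J(\mathrm{top}_I(v)).\tag{1}$$

For $v\in V_I\setminus\{\bot\}$ and $j\in I$, let $e=(u,v)$ be the parent edge of $v$ in $T_j$, and put
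$$\pi_{I,j}(v)=\mathrm{top}_I(u),\qquad w_{I,j}(v)=\delta_I(u)+w(e).$$
The *records* of $I$ list this pair once for each $v$ and each maximal range of $j\in I$ on which $e$ is constant. Let $H_I$ be the undirected graph on $V_I$ with the edges $\{v,\pi_{I,j}(v)\}$.

Fix an integer $d\ge1$ and let $b=2^d$. An interval is *stored* if its depth is a multiple of $d$ or it is a singleton. Its *children* are the maximal stored intervals properly inside it; there are at most $b$ of them. The data structure has a *sparse* and a *dense* variant. The initial call is to the full interval, whose records are given by $T_0$ and the changes.

> **Procedure** MSSP$(I)$, given the records of $I$
> 1. If $I$ is a singleton, return.
> 2. Sparse variant: obtain $B_I$ by applying Lemma 2.2 to $H_I$. Dense variant: set $B_I\gets V_I$.
> 3. Halve intervals one depth at a time, from $I$ down to its children. For each interval $J$ reached, compute its records and $(\mathrm{top}_J(v),\delta_J(v))$ for all $v\in B_I$. Discard each intermediate depth once it has been used.
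> 4. For each $v\in B_I$, store these pairs in a table indexed by the children.
> 5. For each $v\in V_I$, list pointers to its copies in the children $J$ with $v\in V_J$. Keep only those records of $v$ in $I$ whose range contains a whole child.
> 6. Call MSSP$(J)$ for each child $J$.

**Query.** To find $d_G(r_j,v)$, call Query$(v,j,[0,k))$. A vertex is always passed as a pointer to its copy in the current interval.

> **Procedure** Query$(v,j,I)$
> 1. If $v=\bot$, return $0$.
> 2. Let $J$ be the child of $I$ containing $j$.
> 3. If $v\in B_I$, return $\delta_J(v)+{}$Query$(\mathrm{top}_J(v),j,J)$.
> 4. If $v\in V_J$, return Query$(v,j,J)$.
> 5. Return $w_{I,j}(v)+{}$Query$(\pi_{I,j}(v),j,I)$.

## 5 Analysis

**Theorem 5.1.** *Let $G$ be an $n$-vertex planar embedded digraph with non-negative weights, let $f$ be a face with $k\ge2$ vertices, and let $1\le t\le\lceil\log k\rceil$ be an integer. There are deterministic MSSP data structures with*

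*(a) space $O(nt)$, query time $O(tk^{1/t})$ and preprocessing time $O(n\log k)$;*

*(b) space and preprocessing time $O(ntk^{1/t})$ and query time $O(t)$.*

*Consequently, for all positive integers $s,q$ with $\binom{s+q}{s}\ge k$, one can achieve space $O(sn)$, query time $O(q)$ and preprocessing time $O(n(s+\log k))$. The space bounds also hold during preprocessing.*

**Correctness.**

**Lemma 5.2.** *For a stored interval $I$, a vertex $v\in V_I$ and $j\in I$, Query$(v,j,I)$ returns the weighted depth of $v$ in $T_j$.*

*Proof.* Each recursive call keeps $v$ or replaces it by an ancestor in $T_j$, and adds the length of the tree path between the two. The new vertex belongs to the vertex set of the new interval. In Line 5 we have $v\notin V_J$, so the required record covers $J$ and was kept.

Each call shrinks the interval or moves strictly upwards. Since singletons have no vertex other than $\bot$, the recursion ends at $\bot$. ∎

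**Bounding Time and Space.** Let $n_I$ be $|V_I|$ plus the number of records of $I$.

**Claim 5.3.** *Each $H_I$ is planar, and $\sum_I n_I=O(n)$ over the intervals of any one depth.*

*Proof.* In $G'$, contract the common parent edge of every vertex outside $V_I$. This merges each $u$ into $\mathrm{top}_I(u)$, so $H_I$ is a minor of $G'$. The intervals of one depth are disjoint, so each change lies inside at most one of them. Lemma 2.1 now gives the size bound. ∎

**Lemma 5.4.** *Let $h=\lceil(\log k)/d\rceil$. The sparse variant has space $O(nh)$, query time $O(hb^3)$ and preprocessing time $O(n\log k)$. The dense variant has space and preprocessing time $O(nhb)$ and query time $O(h)$.*

*Proof.* Consider one halving step from an interval $I'$ to a half $J$. A vertex of $V_{I'}\setminus\{\bot\}$ lies outside $V_J$ exactly when one of its records covers $J$. These records form a forest with roots in $V_J$. One traversal finds $\mathrm{top}_J$ and $\delta_J$ on $V_{I'}$ in $O(n_{I'})$ time. By (1), each record of $J$ and each pair required in Line 3 of MSSP then takes constant time.

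By Claim 5.3, the total time is $O(n\log k+\sum_I b|B_I|)$, where the sum is over the stored non-singleton intervals. The space, including working space, is $O(nh+\sum_I b|B_I|)$. The sum is $O(nh)$ in the sparse variant and $O(nhb)$ in the dense one. Since $h\le\log k\le hb$, the space and preprocessing bounds follow.

A dense query takes constant time per interval. In a sparse query, the vertices at which Line 5 is executed for a fixed $I$ form a simple path in $H_I-B_I$. There are therefore $O(b^2)$ of them. Each call scans two lists of length at most $b$. ∎

*Proof of Theorem 5.1.* For (a), use the sparse variant with $d=\lceil(\log k)/(3t)\rceil$, so that $h\le3t$ and $b^3\le8k^{1/t}$. For (b), use the dense variant with $d=\lceil(\log k)/t\rceil$.

Now suppose $\binom{s+q}{s}\ge k$. If $\min(s,q)\ge\log k$, take $t=\lceil\log k\rceil$. Otherwise take $t=\min(s,q)$. Then $k\le(2e\max(s,q)/t)^t$, so $tk^{1/t}=O(\max(s,q))$. Use (a) if $s\le q$ and (b) otherwise. ∎

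## 6 The Lower Bound

**Theorem 6.1.** *There is a constant $c>0$ such that, for all $3\le k\le n/2$, some $n$-vertex planar embedded digraph $G$ with positive weights and some face $f$ with $k$ vertices have the following properties.*

*(a) Every $(s,q)$-representation of $(G,f)$ satisfies $\binom{s+q}{s}\ge k^c$.*

*(b) If $k$ is sufficiently large and $q\le k^{1/8}$, then computing an $(s,q)$-representation from the edge weights by additions and subtractions takes $\Omega(n\log k)$ operations.*

Since $\binom{C(s+q)}{Cs}\ge\binom{s+q}{s}^C$ for positive integers $C$, part (a) matches Theorem 5.1 up to constant factors in $s$ and $q$. It is trivial for bounded $k$, so we assume that $k$ is large.

**The graph.** Let $m=2^L$ be the largest power of two not exceeding $\min(k,\sqrt n/4)$, and let $p=\lfloor n/(8m^2)\rfloor$. Then $m\ge\sqrt k/8$ and $pm^2=\Theta(n)$.

Take the vertices $(x,y)$ with $0\le x\le pm$ and $0\le y<2m$; there are at most $n/2$ of them. *Column* $x$ consists of the *flat* edges $(x,y)\to(x+1,y)$ and the *rising* edges $(x,y)\to(x+1,y+1)$. For $0\le\gamma<p$, *tile* $\gamma$ consists of the columns $\gamma m+x$ with $0\le x<m$. Flat edges have weight $0$. Rising edges in column $\gamma m+x$ have weight
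$$(p-1-\gamma)m+\mathrm{rev}(x),$$
where $\mathrm{rev}$ reverses the $L$ bits of $x$.

Join $(0,0),\dots,(0,m-1)$ by a path, and close it on the left through $k-m$ new vertices to form $f$. Add pendant vertices outside $f$ to reach $n$ vertices. All these extra edges get weights so large that no shortest path uses them when a grid path is available. Finally, increase each weight by a number in $(0,1/n)$ so that the weights become linearly independent over $\mathbb Q$.

For $0\le y<m$ and $0\le a\le m$, the *line* $(y,a)$ of a tile is the path across the tile that starts in row $y$ and rises exactly in the columns with $\mathrm{rev}(x)<a$.

**Claim 6.2.** *The flat path from $(0,y)$ to any tile, followed by any prefix of a line $(y,a)$ of that tile, is a unique shortest path.*

*Proof.* All grid paths with these endpoints cross the same columns and rise equally often. The given path rises in the cheapest of these columns, because earlier tiles are more expensive. The column weights are distinct integers, and the perturbation adds less than $1$ to any path. ∎

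**Segments.** We now consider one tile and *fold* it by reading rows modulo $m$. It then has $N=2m^2$ edges, and we identify paths with their indicator vectors in $\mathbb R^N$.

Let $B$ be a dyadic block of $2^h$ columns, $y\in\mathbb Z_m$ and $0\le a\le2^h$. The *segment* $(B,y,a)$ of *level* $h$ crosses $B$ from row $y$ and rises in the $a$ cheapest columns of $B$. Let $\Sigma_h$ be the set of segments of level $h$. Then $|\Sigma_h|\le N$, the set $\Sigma_0$ is the standard basis, and $\Sigma_L$ is the set of lines.

In order of weight, the columns of $B$ alternate between its left half $B'$ and its right half $B''$, starting on the left. Hence
$$(B,y,a)=(B',y,\lceil a/2\rceil)+(B'',y+\lceil a/2\rceil,\lfloor a/2\rfloor).\tag{2}$$
So a segment is a half of at most two segments, and a segment of level $h$ lies on at most $2^{L-h}$ lines.

Call a segment of level $h$ *regular* if $0<a<2^h$. Below level $L$, a regular segment is a half of exactly two segments, both regular. It therefore lies on exactly $2^{L-h}$ lines. Over all levels, at most $\sum_h N2^{-h}\le2N$ segments are not regular.

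**Many large eigenvalues.** Let $W_h=\sum_{\sigma\in\Sigma_h}\sigma\sigma^{T}$. For finitely supported $\varphi:\mathbb Z\to\mathbb C$, write $\widehat\varphi(u)=\sum_a\varphi(a)e^{-iua}$. The following lemma is proved in Appendix A.

**Lemma 6.3.** *There are constants $\eta_0\in(0,1)$ and $C$ with the following property. For each $\eta\in(0,\eta_0]$ there is a real $2\pi$-periodic function $g$ with $\int_0^{2\pi}g\ge\eta$ and $\int_0^{2\pi}g^2\le C$ such that the form $Q(\varphi)=\frac1{2\pi}\int_0^{2\pi}g\,|\widehat\varphi|^2$ satisfies*
$$Q(\varphi')+Q(\varphi'')\ge2^{3/4}Q(\varphi)$$
*for every finitely supported $\varphi$, where*
$$\varphi'(a)=\varphi(2a)+\varphi(2a-1),\qquad \varphi''(a)=e^{-i\eta a}\big(\varphi(2a)+e^{-i\eta}\varphi(2a+1)\big).$$

**Lemma 6.4.** *The matrix $W_L$ has $\Omega(N)$ eigenvalues of size $\Omega(m^{3/4})$.*

*Proof.* Write $W_L=MM^T$, where the columns of $M$ are the lines. Fix one of the $\Omega(m)$ multiples $\eta$ of $2\pi/m$ in $[\eta_0/2,\eta_0]$. For a block $B$ and $\varphi$ supported on $\{0,\dots,|B|\}$, put
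$$[B,\varphi]=\sum_{y,a}e^{i\eta y}\varphi(a)\,(B,y,a)\in\mathbb C^N.$$
By (2), $[B,\varphi]=[B',\varphi']+[B'',\varphi'']$.

Start with the whole tile and let $\mu(y,a)=e^{i\eta y}\varphi(a)$. Splitting $L$ times gives $M\mu=\sum_x[\{x\},\varphi_x]$, and Lemma 6.3 gives $\sum_xQ(\varphi_x)\ge m^{3/4}Q(\varphi)$. Each $\varphi_x$ is supported on $\{0,1\}$, so $Q(\varphi_x)\le C'\|\varphi_x\|^2$ for a constant $C'$. Therefore
$$\|M\mu\|^2=m\sum_x\|\varphi_x\|^2\ge m^{7/4}Q(\varphi)/C',\qquad\text{while}\qquad\|\mu\|^2=m\|\varphi\|^2.$$

On $\mathbb C^{m+1}$, the form $Q$ is given by a Hermitian Toeplitz matrix whose entries are Fourier coefficients of $g$. Its trace is at least $(m+1)\eta/(2\pi)$, and by Parseval its squared Frobenius norm is $O(m)$. The eigenvalues that are at least $\eta/(4\pi)$ thus sum to $\Omega(m)$. By Cauchy–Schwarz there are $\Omega(m)$ of them. For $\varphi$ in the span of their eigenvectors, we get $\|M\mu\|^2=\Omega(m^{3/4})\|\mu\|^2$.

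Vectors $\mu$ belonging to different $\eta$ are orthogonal, and so are their images $M\mu$. The inequality therefore holds on a subspace of dimension $\Omega(m^2)$, and the Courant–Fischer theorem finishes the proof. ∎

**From eigenvalues to entropy.** Define
$$K_h=\sum_{j=0}^h2^{(h-j)/2}W_j.$$
The *leverage* of $\sigma\in\Sigma_h$ is $\sigma^TK_h^{-1}\sigma$. It is at most $1$, since $\sigma\sigma^T\preceq K_h$.

**Corollary 6.5.** *For some constant $\alpha>0$, at least $\alpha NL$ segments have leverage at least $\alpha$.*

*Proof.* We have $(\sigma+\tau)(\sigma+\tau)^T\preceq2\sigma\sigma^T+2\tau\tau^T$, and each segment is a half of at most two others. Hence $W_h\preceq4W_{h-1}$. With $A=\sqrt2K_{h-1}$, this gives $K_h=A+W_h\preceq4A$, and so
$$\ln\det K_h-\ln\det A\le\mathrm{tr}(A^{-1}W_h)\le4\,\mathrm{tr}(K_h^{-1}W_h).$$
The last trace is the total leverage of level $h$. Since $K_0=\mathrm{Id}$, summing over $h$ shows that four times the total leverage is at least
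$$\ln\det(2^{-L/2}K_L)\ge\ln\det(\mathrm{Id}+m^{-1/2}W_L).$$
This is $\Omega(NL)$ by Lemma 6.4. There are at most $N(L+1)$ segments, each of leverage at most $1$, so the corollary follows by averaging. ∎

For each line $\ell$, choose $X_\ell\in\{0,\dots,m-1\}$ uniformly and independently. Let $Z\in\mathbb Z^N$ be the sum over all lines $\ell$ of the prefix of $\ell$ with $X_\ell$ edges. We write $\mathrm H$ and $\mathrm I$ for entropy and mutual information, in nats.

**Lemma 6.6.** $\mathrm H(Z)=\Omega(NL)$.

*Proof.* Let $\Gamma=\sum_{j\ge0}2^{-j/4}$, and fix a constant integer $D\ge1$ with $\Gamma2^{-D/4}\le\alpha/4$. Let $\mathcal F_h$ be the tuple of all values $\lfloor X_\ell/2^h\rfloor$. For $D\le h\le L$, let
$$U_{\ell,h}=\lfloor X_\ell/2^{h-D}\rfloor\bmod2^D.$$
For fixed $h$, these variables are uniform and independent of each other and of $\mathcal F_h$. Together with $\mathcal F_h$, they carry the same information as $\mathcal F_{h-D}$. Hence
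$$\sum_{h=D}^L\sum_\ell\mathrm I(U_{\ell,h};Z\mid\mathcal F_h)\le\sum_{h=D}^L\big(\mathrm H(Z\mid\mathcal F_h)-\mathrm H(Z\mid\mathcal F_{h-D})\big)\le D\,\mathrm H(Z).\tag{3}$$

Call a segment *good* if it is regular, has level at least $D$, and has leverage at least $\alpha$. There are at least $\alpha NL-(D+2)N=\Omega(NL)$ good segments.

Fix a good segment $\sigma$ of level $h$ and a line $\ell$ containing it. Let $\mathcal E$ be the event that column $X_\ell$ lies in the block of $\sigma$. This event is determined by $\mathcal F_h$ and has probability $2^{h-L}$. For fixed $\ell$ and $h$, the events of different segments are disjoint. We will show that
$$\mathrm I(U_{\ell,h};Z\mid\mathcal F_h,\mathcal E)=\Omega(1).\tag{4}$$
Since $\sigma$ lies on $2^{L-h}$ lines, it then contributes $\Omega(1)$ to the left side of (3), which proves the lemma.

To prove (4), we test $Z$ against $z=K_h^{-1}\sigma$. Since $z^TK_hz=z\cdot\sigma\in[\alpha,1]$, we have
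$$\sum_{\tau\in\Sigma_j}(z\cdot\tau)^2\le2^{-(h-j)/2}\qquad(0\le j\le h).\tag{5}$$
Write the chosen prefix of each line $\ell'$ as $\sum_j\tau_{\ell',j}$, where $\tau_{\ell',j}$ is a segment of level $j$ if bit $j$ of $X_{\ell'}$ is set, and zero otherwise. The terms with $j\ge h$ are determined by $\mathcal F_h$. Put
$$R_{\ell'}=\sum_{j<h}z\cdot\tau_{\ell',j},\qquad R=z\cdot Z-\mathbb E[z\cdot Z\mid\mathcal F_h]=\sum_{\ell'}\big(R_{\ell'}-\mathbb E[R_{\ell'}\mid\mathcal F_h]\big).$$

*The variance of $R$ is bounded.* A segment $\tau\in\Sigma_j$ lies on at most $2^{L-j}$ lines. For each such line $\ell'$, it equals $\tau_{\ell',j}$ with probability at most $2^{j-L}$. Thus (5) gives $\sum_{\ell'}\mathbb E(z\cdot\tau_{\ell',j})^2\le2^{-(h-j)/2}$, and Minkowski's inequality yields $\sum_{\ell'}\mathbb E R_{\ell'}^2\le\Gamma^2$. Also, $|R_\ell|\le\Gamma$ always holds, by (5). The $R_{\ell'}$ are independent given $\mathcal F_h$, and $\mathcal E$ depends only on $X_\ell$. Therefore
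$$\mathbb E[R^2\mid\mathcal E]\le2\Gamma^2.$$

*$R$ is correlated with $U_{\ell,h}$.* Condition on $\mathcal E$. If $U_{\ell,h}=0$, only levels below $h-D$ contribute to $R_\ell$, so $R_\ell\le\alpha/4$ by (5). If $U_{\ell,h}=2^D-1$, then $\sigma-\sum_{j<h}\tau_{\ell,j}$ is a suffix of $\sigma$ with at most $2^{h-D}$ edges. This suffix is a sum of segments of distinct levels at most $h-D$, so $R_\ell\ge3\alpha/4$.

Let $\varepsilon$ be $-1$ in the first case, $+1$ in the second, and $0$ otherwise. It has mean zero and is independent of $\mathcal F_h$ and the other lines. Hence
$$\mathbb E[\varepsilon R\mid\mathcal E]=\mathbb E[\varepsilon R_\ell\mid\mathcal E]\ge2^{-D-1}\alpha.$$

Since $R$ is a function of $(Z,\mathcal F_h)$, we may replace $\varepsilon$ on the left by $\bar\varepsilon=\mathbb E[\varepsilon\mid Z,\mathcal F_h]$. Cauchy–Schwarz and the variance bound then give $\mathbb E[\bar\varepsilon^2\mid\mathcal E]=\Omega(1)$. Finally, $|\bar\varepsilon|$ is at most the $\ell_1$-distance between the uniform distribution and the distribution of $U_{\ell,h}$ given $(Z,\mathcal F_h)$. By Pinsker's inequality, the information in (4) is at least $\frac12\mathbb E[\bar\varepsilon^2\mid\mathcal E]$. ∎

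*Proof of Theorem 6.1.* (a) Choose a prefix of every line in every tile, and add the $pm(m+1)\le n$ corresponding distances from Claim 6.2. By linear independence, the sum determines how often each edge is used. The flat paths leading to the tiles do not depend on the choices, so the sum determines the vector $Z$ of every tile. By Lemma 6.6, the sum takes at least $e^{p\,\mathrm H(Z)}=k^{\Omega(n)}$ values.

Given an $(s,q)$-representation $\mathcal S$, each of these values is a sum of at most $qn$ elements of $\mathcal S\cup-\mathcal S$. With $t=\min(s,q)$, the number of such sums is at most
$$\binom{2sn+qn}{qn}\le\binom{2(s+q)n}{2tn}\le\left(\frac{e(s+q)}t\right)^{2tn}\le\left(\frac{s+q}t\right)^{6tn}\le\binom{s+q}{s}^{6n}.$$
Comparing the two counts proves (a).

(b) We use Morgenstern's argument [Mor73]. Every computed number is a unique integer combination of the weights. Folding each tile and dropping the extra edges turns it into a vector in $\mathbb Z^{pN}$. Consider the largest absolute value of a minor of the matrix whose columns are the available vectors. Initially it is $1$, and by multilinearity each operation at most doubles it. After $T$ operations it is at most $2^T$.

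By Claim 6.2, each line is the difference of two shortest paths from $f$, and hence a signed sum of at most $2q$ computed vectors. So each $r\times r$ minor of the block-diagonal matrix with $p$ copies of $M$ has absolute value at most $(2q)^r2^T$.

This matrix has $2^{O(n)}$ minors. By Lemma 6.4 and the Cauchy–Binet formula, there is an $r=\Theta(n)$ for which the squares of the $r\times r$ minors sum to at least $2^{-O(n)}m^{3r/4}$. Thus $2^T\ge2^{-O(n)}(m^{3/8}/q)^r$. Since $q\le k^{1/8}=O(m^{1/4})$, we obtain $T=\Omega(n\log k)$. ∎

## References

- [BDG+24] G. Bodwin, C. Deng, J. Gao, G. Hoppenworth, J. Upadhyay, C. Wang. The discrepancy of shortest paths. ICALP 2024.
- [BV20] E. Breuillard, P. Varjú. Entropy of Bernoulli convolutions and uniform exponential growth of linear groups. J. Anal. Math., 2020.
- [CCE13] S. Cabello, E. Chambers, J. Erickson. Multiple-source shortest paths in embedded graphs. SIAM J. Comput., 2013.
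- [Cha98] B. Chazelle. A spectral approach to lower bounds with applications to geometric searching. SIAM J. Comput., 1998.
- [CKNT09] J. Chun, M. Korman, M. Nöllenburg, T. Tokuyama. Consistent digital rays. Discrete Comput. Geom., 2009.
- [CPS12] T. Christ, D. Pálvölgyi, M. Stojaković. Consistent digital line segments. Discrete Comput. Geom., 2012.
- [DGW19] Z. Dvir, A. Golovnev, O. Weinstein. Static data structure lower bounds imply rigidity. STOC 2019.
- [DKPW22] D. Das, E. Kipouridis, M. Probst Gutenberg, C. Wulff-Nilsen. A simple algorithm for multiple-source shortest paths in planar digraphs. SOSA 2022; arXiv:2111.07360.
- [EK13] D. Eisenstat, P. Klein. Linear-time algorithms for max flow and multiple-source shortest paths in unit-weight planar graphs. STOC 2013.
- [Epp94] D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. J. Algorithms, 1994.
- [Fre87] G. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. SIAM J. Comput., 1987.
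- [Kle05] P. Klein. Multiple-source shortest paths in planar graphs. SODA 2005.
- [Kle26] P. Klein. Simple analysis of an algorithm for multiple-source shortest paths in planar graphs. arXiv:2610.02371.
- [KMS13] P. Klein, S. Mozes, C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. STOC 2013.
- [LP21] Y. Long, S. Pettie. Planar distance oracles with better time-space tradeoffs. SODA 2021.
- [Mor73] J. Morgenstern. Note on a lower bound on the linear complexity of the fast Fourier transform. J. ACM, 1973.
- [MP26] S. Mozes, D. Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313.
- [MS12] S. Mozes, C. Sommer. Exact distance oracles for planar graphs. SODA 2012.
- [Muk77] R. Mukhometov. The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry. Dokl. Akad. Nauk SSSR, 1977.
- [Nus11] Y. Nussbaum. Improved distance queries in planar graphs. WADS 2011.
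- [Woj85] M. Wojtkowski. Invariant families of cones and Lyapunov exponents. Ergodic Theory Dynam. Systems, 1985.

## A Constructing the quadratic form

We prove Lemma 6.3. Throughout, $\lambda=2^{-1/4}$, the parameter $\eta$ is sufficiently small, and implied constants do not depend on $\eta$.

**The weight function.** Write $S=|\sin(\theta/2)|$ and $C=|\cos(\theta/2)|$. Define
$$\psi(\theta)=S^{-5/4}-\tfrac12S^{-3/4},\qquad\Psi(\theta)=\int_\theta^\pi\psi\quad(0<\theta<2\pi),$$
and extend $\Psi$ with period $2\pi$. It is smooth outside $2\pi\mathbb Z$, and $\Psi^{(j)}(\theta)=O(|\theta|^{-1/4-j})$ for $0<|\theta|\le\pi$ and $j=0,1,2$. Put
$$F(\theta)=\Psi(2\theta)\sin\theta,\qquad P(\theta)=\Psi(2\theta)\cos^2(\theta/2)-\lambda\Psi(\theta).$$
The function $F$ extends continuously to $\mathbb R$. For $0<|\theta|\le2$, it satisfies $F(\theta)=O(|\theta|^{3/4})$ and $F''(\theta)=O(|\theta|^{-5/4})$.

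Differentiating gives $P'=J-F/2$. Using $|\sin\theta|=2SC$, the function $J$ is
$$J(\theta)=\lambda\psi(\theta)-2C^2\psi(2\theta)=\lambda(1-C^{3/4})S^{-5/4}+\lambda\Big(\tfrac1{\sqrt2}C^{5/4}-\tfrac12\Big)S^{-3/4}.$$
It is integrable, since $0\le1-C^{3/4}\le S^2$. From $S^{-5/4}\ge S^{-3/4}$ and the weighted AM–GM inequality $C^{3/4}\le\frac25+\frac35C^{5/4}$, we get
$$J\ge\tfrac\lambda{10}S^{-3/4}.\tag{6}$$

The function $P$ extends continuously over $\pi$. Since $P'$ is integrable, $P$ has a finite jump $\Delta=P(0^+)-P(0^-)$ at $0$. Let $A=10(|\Delta|+1)$, let $\chi$ be the $2\pi$-periodic indicator of $(0,\eta)$, and set
$$g(\theta)=\Psi(\theta)-\Psi(\theta-\eta)+A\chi(\theta).$$
Over one period, $\int g=A\eta\ge\eta$ and $\int g^2=O(1)$, as required.

**Reduction to a $2\times2$ matrix.** For real $u$, put $v=u-\eta$ and $w=u-\eta/2$. Define the column vectors
$$\xi=\big(\widehat\varphi(u),\ i\widehat\varphi(u+\pi)\big)^T,\qquad x=\big(\cos\tfrac u2,\ \sin\tfrac u2\big)^T,\qquad y=\big(\cos\tfrac v2,\ -\sin\tfrac v2\big)^T.$$
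Separating the even and odd terms of $\widehat\varphi$ gives
$$\widehat{\varphi'}(2u)=e^{-iu/2}\,x^T\xi,\qquad\widehat{\varphi''}(2w)=e^{iv/2}\,y^T\xi.$$
Hence $Q(\varphi')+Q(\varphi'')-2\lambda Q(\varphi)=\frac1{2\pi}\int_0^{2\pi}\xi^*D(u)\,\xi\,du$, where
$$D(u)=g(2u)\,xx^T+g(2w)\,yy^T-\lambda\,\mathrm{diag}\big(g(u),g(u+\pi)\big).$$
Since $2\lambda=2^{3/4}$, it suffices to prove that $D(u)\succeq0$ for almost every $u$. Replacing $u$ by $u+\pi$ exchanges the diagonal entries and negates the off-diagonal ones, so it is enough to prove this for $|u|\le\pi/2$. Write $r=|u|+\eta$.

**The diagonal entries.** We bound $D_{11}$ on the whole range $|u|\le\pi$. Using $\cos^2\frac v2-\cos^2\frac u2=\sin w\sin\frac\eta2$, the terms involving $\Psi$ sum to
$$P(u)-P(v)+F(w)\sin\tfrac\eta2=\int_v^uJ+\Delta\chi(u)+\Big(F(w)\sin\tfrac\eta2-\tfrac12\int_v^uF\Big).$$
The last bracket is $o(\eta)$ uniformly in $u$, because $F$ is uniformly continuous. By (6), the integral of $J$ is $\Omega(\eta r^{-3/4})$.

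For almost every $u\in(0,\eta)$, one of $2u,2w$ lies in $(0,\eta)$. So the terms of $D_{11}$ involving $A\chi$ sum to at least
$$A\big(\cos^2\tfrac\eta2-\lambda\big)\chi(u)\ge(|\Delta|+1)\chi(u).$$
Altogether, for a constant $c_1>0$ and almost every $|u|\le\pi$,
$$D_{11}(u)\ge c_1\eta r^{-3/4}+\chi(u).$$
In particular $D_{11}=\Omega(\eta)$, and by the symmetry above $D_{22}=\Omega(\eta)$. Thus
$$D_{11}D_{22}=\Omega\big(\eta^2r^{-3/4}+\eta\chi(u)\big).\tag{7}$$

**The off-diagonal entry.** Let $|u|\le\pi/2$. We have $D_{12}=\frac12g(2u)\sin u-\frac12g(2w)\sin v$. Its terms involving $A\chi$ are $O(\eta)\chi(u)$. Its terms involving $\Psi$ sum to
$$\tfrac12\big(F(u)+F(v)\big)-F(w)\cos\tfrac\eta2=O(\eta^2r^{-5/4}).$$
For $|u|\le3\eta$, this estimate follows from $F(\theta)=O(|\theta|^{3/4})$. For $|u|>3\eta$, it follows from the bound on $F''$ and from $1-\cos\frac\eta2=O(\eta^2)$, since $w$ is the midpoint of $v$ and $u$. As $r\ge\eta$, we conclude that
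$$D_{12}^2=O\big(\eta^4r^{-5/2}+\eta^2\chi(u)\big)=O(\eta^{1/4})\cdot\big(\eta^2r^{-3/4}+\eta\chi(u)\big).$$
Comparing with (7) gives $D_{12}^2\le D_{11}D_{22}$ for all sufficiently small $\eta$. Both diagonal entries are positive, so $D(u)\succeq0$ almost everywhere. This proves Lemma 6.3. ∎
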